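\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of segregation and symmetry breaking for two-component Bose--Einstein condensates in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Royo-Letelier on ground states of a planar two-component condensate in a harmonic trap. As the repulsion between the components tends to infinity and the self-interactions tend to zero, the components converge to the positive and negative parts of a second eigenfunction of the harmonic oscillator. The limit is identified by the spectral gap of the oscillator and Rolle's theorem. The convergence, which we obtain uniformly in the whole plane, comes from a mean value inequality. No rearrangement, convexity of eigenvalues, blow-up or free boundary regularity is used.
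\end{abstract}

\section{Introduction}

Two condensates with wave functions $u$ and $v$, confined in the plane by the potential $V(x)=\omega^2|x|^2$ with $\omega>0$, have energy
\[
\E_g(u,v)=\frac12 Q(u)+\frac12Q(v)+\int_{\R^2}\Big\{\frac{g_1}4|u|^4+\frac{g_2}4|v|^4+\frac{g_{12}}2|u|^2|v|^2\Big\},
\]
where $Q(f)=\int_{\R^2}|\nabla f|^2+V|f|^2$. The coupling strengths $g=(g_1,g_2,g_{12})$ are nonnegative throughout. Let $H^1_V$ be the space of $f\in H^1(\R^2;\C)$ with $Q(f)<\infty$, normed by $Q^{1/2}$. A ground state is a minimizer of $\E_g$ over
\[
X=\{(u,v)\in H^1_V\times H^1_V\,;\ \|u\|_2=\|v\|_2=1\}.
\]
It solves, with Lagrange multipliers $\lambda$ and $\mu$,
\begin{equation}\label{GP}
\left\{\begin{aligned}
-\Delta u+Vu+g_1|u|^2u+g_{12}|v|^2u&=\lambda u,\\
-\Delta v+Vv+g_2|v|^2v+g_{12}|u|^2v&=\mu v.
\end{aligned}\right.
\end{equation}
A large $g_{12}$ penalizes overlap. The limit problem is to minimize $\E_{g_1,g_2,\infty}:=\E_{(g_1,g_2,0)}$ over the segregated pairs
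\[
Y=\{(u,v)\in X\,;\ uv=0\text{ a.e.}\}.
\]

We reprove the results of Royo-Letelier \cite{RL}, keeping the names they have there. The first describes the passage to the limit. We state it with strong convergence in $H^1_V$ and uniform convergence in $\R^2$, where \cite{RL} has weak and locally uniform convergence.

\begin{thmA}
Let $(u_n,v_n)$ minimize $\E_{g^n}$ over $X$, where $g_1^n\to g_1$, $g_2^n\to g_2$ and $g^n_{12}\to\infty$. Along a subsequence, the following hold.
\begin{description}
\item[(i)] $(u_n,v_n)$ converges to a pair $(u,v)\in Y$, strongly in $H^1_V\times H^1_V$ and uniformly in $\R^2$.
\item[(ii)] $(u,v)$ minimizes $\E_{g_1,g_2,\infty}$ over $Y$. The multipliers $\lambda_n,\mu_n$ have limits $\lambda,\mu$, and in the weak sense
\[
\begin{aligned}
-\Delta u+Vu+g_1|u|^2u&=\lambda u\quad\text{in }\{|u|>0\},\\
-\Delta v+Vv+g_2|v|^2v&=\mu v\quad\text{in }\{|v|>0\}.
\end{aligned}
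\]
\end{description}
\end{thmA}

The main theorem concerns weak self-interaction. Write $f^\pm=\max(\pm f,0)$ and
\[
w_\nu(x)=\frac{2\omega}{\sqrt\pi}\,(x\cdot\nu)\,e^{-\omega|x|^2/2},\qquad\nu\in S^1 .
\]
This is a second eigenfunction of $-\Delta+V$, normalized so that $\|w_\nu^+\|_2=\|w_\nu^-\|_2=1$.

\begin{thmB}
Let $(u_n,v_n)$ minimize $\E_{g^n}$ over $X$, where $g_1^n\to0$, $g_2^n\to0$ and $g_{12}^n\to\infty$. There are $\nu\in S^1$ and $\theta_\pm\in\R$ such that, along a subsequence,
\[
u_n\to e^{i\theta_+}w_\nu^+\quad\text{and}\quad v_n\to e^{i\theta_-}w_\nu^-\qquad\text{uniformly in }\R^2.
\]
\end{thmB}

\begin{coro}\label{cor}
If $g_1$ and $g_2$ are small enough and $g_{12}$ is large enough, then neither component of a ground state is radial.
\end{coro}

Theorem B is the combination of Theorem A with the solution of the limit problem.

\begin{thmC}
Every minimizer of $\E_{0,0,\infty}$ over $Y$ equals $(e^{i\theta_+}w_\nu^+,e^{i\theta_-}w_\nu^-)$ for some $\nu\in S^1$ and $\theta_\pm\in\R$. In particular its components are supported in complementary half-planes whose common boundary contains the origin.
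\end{thmC}

In \cite{RL}, the locally uniform convergence is obtained from the blow-up analysis of Wei and Weth \cite{WW} and a decay estimate modelled on Chang, Lin, Lin and Lin \cite{CLLL}. For such systems there are also uniform H\"older and Lipschitz bounds, due to Noris, Tavares, Terracini and Verzini \cite{NTTV} and to Soave and Zilio \cite{SZ}. These rest on blow-up and monotonicity formulas.

Theorem C is a Gaussian form of the Friedland--Hayman inequality \cite{FH}, together with its equality case. The known proof has two parts. Ehrhard's Gaussian Faber--Krahn inequality \cite{E}, whose equality case is treated by Carlen and Kerce \cite{CKe}, reduces the problem to half-spaces. A convexity argument of Beckner, Kenig and Pipher (see \cite[Section 2.4]{CK}) then locates the interface. This is the route of \cite{RL}, where it is preceded by a study of the Lipschitz regularity and the nodal set of minimizers. It is also the route of Beck and Jerison \cite[Section 3.2]{BJ}. Salato \cite{Sa} gives a recent account of the spherical inequality, again based on convexity. For the related problem of minimizing the largest eigenvalue of three cells for the oscillator, see Sundqvist \cite{Su}. None of these results is used below.

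\subsection*{Outline of the proofs}

Section \ref{strong} proves Theorem A. Comparison of energies gives strong $H^1$ convergence, and the components are almost subharmonic, so they converge uniformly from above. Around a point where $u>0$, the function $u_n$ is bounded below on many circles. The mean value inequality for $v_n$ on these circles shows that $g_{12}^nv_n^2\to0$ at the centre, and this yields the lower bound for $u_n$. Selecting good circles is the classical device of Courant and Lebesgue, and averages over circles also appear in the decay estimate of \cite{CLLL,RL}.

Sections \ref{structure} and \ref{final} prove Theorems C and B. For a nonnegative minimizer, $w=u-v$ solves $(-\Delta+V)w=\lambda w^+-\mu w^-$. This link between optimal partitions and the Fu\v c\'ik spectrum is due to Conti, Terracini and Verzini \cite{CTV}. Applying an annihilation operator to $w$ produces an eigenfunction of the linearized equation. That idea comes from work on the Ornstein--Uhlenbeck operator by Cesaroni, Novaga and Valdinoci \cite{CNV} and by Farina, Novaga and Pinamonti \cite{FNP}, who deduce one-dimensional symmetry from monotonicity or from a small Morse index. Barchiesi, Brancolini and Julin \cite{BBJ} treat the Gaussian isoperimetric problem in a similar spirit. Our observation is that no stability analysis is needed here. The obvious competitor already gives $\lambda,\mu<6\omega$, which is exactly what is needed for the spectral gap to force this eigenfunction to have one sign. The problem becomes one-dimensional, and a Sturm-type argument using the equality of the two masses finishes the proof.

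\subsection*{Conventions and standard facts}

The substitution $u(x)=\sqrt\omega\,\tilde u(\sqrt\omega\,x)$, and likewise for $v$, preserves the masses and the coupling strengths and multiplies the energy by a constant. We therefore take $\omega=1$, and put
\[
L=-\Delta+|x|^2,\qquad G(x)=e^{-|x|^2/2}.
\]
We write $Q(\cdot,\cdot)$ for the bilinear form of $Q$ on real functions. Besides interior elliptic regularity and the strong maximum principle, we use the following textbook facts (see \cite{LL,RS}).
\begin{description}
\item[(F1)] The embedding $H^1_V\subset L^p(\R^2)$ is compact for $2\le p<\infty$. For real $f\in H^1_V$ we have $f^\pm\in H^1_V$ and $\nabla f^\pm=\pm1_{\{\pm f>0\}}\nabla f$, and $\nabla f=0$ a.e.\ on $\{f=0\}$.
\item[(F2)] The Hermite functions diagonalize $L$, with eigenvalues $2,4,6,\dots$. The first eigenspace is spanned by $G$, and the second by $x_1G$ and $x_2G$. Thus $Q(f)>2\|f\|_2^2$ unless $f$ is a multiple of $G$, and
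\begin{equation}\label{gap}
Q(f)\ge4\|f\|_2^2\qquad\text{if }\int fG=0.
\end{equation}
If $f\in L^2$ is real and $Lf\in L^2$ as a distribution, then $f\in H^1_V\cap H^2(\R^2)$ and $Q(f,\psi)=\int(Lf)\psi$ for all real $\psi\in H^1_V$.
\item[(F3)] $Q(|f|)\le Q(f)$. In case of equality, $f$ has constant phase on each connected open set where $|f|$ is continuous and positive. Indeed, on such a set $|\nabla f|^2=|\nabla|f||^2+|f|^2|\nabla(f/|f|)|^2$.
\end{description}

\section{The strong coupling limit}\label{strong}

Let $(u_n,v_n)$ be as in Theorem A, and abbreviate $\E_\infty=\E_{g_1,g_2,\infty}$. By (F3), $(|u_n|,|v_n|)$ is a ground state too. It solves \eqref{GP}, so its components are smooth and positive, and by (F3) again $u_n$ and $v_n$ have constant phases. These phases converge along a subsequence. We may therefore assume in this section that $u_n,v_n>0$.

\subsection*{Convergence in energy}

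\begin{lemm}\label{energy}
Along a subsequence, $(u_n,v_n)$ converges strongly in $H^1_V\times H^1_V$ to a nonnegative minimizer $(u,v)$ of $\E_\infty$ over $Y$, and
\begin{equation}\label{overlap}
g_{12}^n\int u_n^2v_n^2\to0 .
\end{equation}
Moreover $\lambda_n\to Q(u)+g_1\int u^4$ and $\mu_n\to Q(v)+g_2\int v^4$.
\end{lemm}

\begin{proof}
For any $(\tilde u,\tilde v)\in Y$ we have $\E_{g^n}(u_n,v_n)\le\E_{g^n}(\tilde u,\tilde v)\to\E_\infty(\tilde u,\tilde v)$, so the energies are bounded. By (F1), a subsequence converges to a pair $(u,v)\in X$, weakly in $H^1_V$ and strongly in $L^2\cap L^4$. Since $g_{12}^n\to\infty$, we get $\int u^2v^2=\lim\int u_n^2v_n^2=0$, that is, $(u,v)\in Y$. By lower semicontinuity,
\[
\E_\infty(u,v)\le\liminf\E_{(g_1^n,g_2^n,0)}(u_n,v_n)\le\limsup\E_{g^n}(u_n,v_n)\le\E_\infty(\tilde u,\tilde v).
\]
So $(u,v)$ is a minimizer. The choice $(\tilde u,\tilde v)=(u,v)$ makes all these inequalities equalities. This gives \eqref{overlap} and $Q(u_n)+Q(v_n)\to Q(u)+Q(v)$, hence strong convergence. Finally, testing \eqref{GP} with $u_n$ gives $\lambda_n=Q(u_n)+g_1^n\int u_n^4+g_{12}^n\int u_n^2v_n^2$, and similarly for $\mu_n$.
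\end{proof}

\subsection*{The limit equation}

\begin{lemm}\label{EL}
Let $(u,v)$ be any nonnegative minimizer of $\E_\infty$ over $Y$. Then $w=u-v$ satisfies
\begin{equation}\label{eqw}
Lw+g_1u^3-g_2v^3=\lambda u-\mu v\qquad\text{in }\R^2,
\end{equation}
with $\lambda=Q(u)+g_1\int u^4$ and $\mu=Q(v)+g_2\int v^4$. The functions $u=w^+$ and $v=w^-$ are continuous and tend to $0$ at infinity.
\end{lemm}

\begin{proof}
Among real $f\in H^1_V$ with $\int(f^+)^2=\int(f^-)^2=1$, the function $w$ minimizes
\[
\E_\infty(f^+,f^-)=\frac12Q(f)+\frac14\int g_1(f^+)^4+g_2(f^-)^4 .
\]
This functional and both constraints are of class $C^1$. The differentials of the constraints at $w$ are $2u$ and $-2v$, which are linearly independent. The Lagrange multiplier rule gives \eqref{eqw}, and testing with $u$ and $v$ identifies $\lambda$ and $\mu$. Now $Lw\in L^2$, so $w\in H^2(\R^2)$ by (F2). Such a function is continuous and vanishes at infinity.
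\end{proof}

\subsection*{Uniform convergence}

Let $M_\rho f(x)$ denote the average of $f$ over the circle $\partial B_\rho(x)$, and $A_\rho f(x)$ its average over the disc $B_\rho(x)$.

\begin{lemm}\label{mean}
Let $f\in C^2(\R^2)$ satisfy $f\ge0$ and $-\Delta f\le\Lambda f$, with $\Lambda>0$. If $\Lambda\rho^2<4$, then
\[
(1-\Lambda\rho^2/4)\,f(x)\le M_\rho f(x)\qquad\text{and}\qquad(1-\Lambda\rho^2/4)\,f(x)\le A_\rho f(x).
\]
\end{lemm}

\begin{proof}
Put $m(\rho)=M_\rho f(x)$ and $j(\rho)=1-\Lambda\rho^2/4$. Then $(\rho m')'\ge-\Lambda\rho m$ and $(\rho j')'=-\Lambda\rho$. As long as $j>0$,
\[
\big(\rho(m'j-mj')\big)'\ge\Lambda\rho\,m\,(1-j)\ge0 .
\]
Hence $m/j$ is nondecreasing, and its value at $0$ is $f(x)$. This is the first inequality. The second follows by integrating over the radius.
\end{proof}

\begin{prop}\label{unif}
The convergence in Lemma \ref{energy} is uniform in $\R^2$.
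\end{prop}

\begin{proof}
By symmetry it suffices to treat $u_n$. Fix $\Lambda\ge\sup_n\max(\lambda_n,\mu_n)$. By \eqref{GP}, Lemma \ref{mean} applies to every $u_n$ and $v_n$. By Lemma \ref{EL}, $u$ is bounded and uniformly continuous, and the sets $K_\eps=\{u\ge\eps\}$, $\eps>0$, are compact. Since $u_n\to u$ in $L^2$,
\begin{equation}\label{avg}
A_ru_n\xrightarrow[n\to\infty]{}A_ru\qquad\text{and}\qquad A_ru\xrightarrow[r\to0]{}u,\qquad\text{both uniformly in }\R^2 .
\end{equation}

\emph{Step 1: the upper bound.} For small $r$ we have $u_n\le(1-\Lambda r^2/4)^{-1}A_ru_n$. So the $u_n$ are uniformly bounded, and \eqref{avg} gives $\limsup_n\sup_{\R^2}(u_n-u)\le0$.

\emph{Step 2: $g_{12}^nv_n^2\to0$ uniformly on each $K_\eps$.} Fix $r$ such that $\Lambda r^2\le2$ and $B_r(x)\subset K_{\eps/2}$ for all $x\in K_\eps$. Let $x\in K_\eps$. The one-dimensional Sobolev inequality on each circle, integrated over the radius, gives
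\[
\int_{r/2}^r\ \max_{\partial B_\rho(x)}|u_n-u|^2\,d\rho\le C_r\|u_n-u\|_{H^1}^2\to0 .
\]
Hence, for $n$ large independently of $x$, there is a set of radii $\rho\in(r/2,r)$, of measure at least $r/4$, for which $u_n\ge\eps/4$ on the whole circle $\partial B_\rho(x)$. For these radii, Lemma \ref{mean} and the Cauchy--Schwarz inequality give
\[
v_n(x)^2\le4M_\rho(v_n^2)(x)\le64\,\eps^{-2}M_\rho(u_n^2v_n^2)(x).
\]
Multiply by $2\pi\rho\ge\pi r$ and integrate over these radii:
\[
\frac{\pi r^2}4\,v_n(x)^2\le64\,\eps^{-2}\int_{\R^2}u_n^2v_n^2 .
\]
The claim now follows from \eqref{overlap}.

\emph{Step 3: the lower bound.} By Steps 1 and 2, there is a constant $C_\eps$ such that, for large $n$,
\[
\Delta u_n=\big(|x|^2+g_1^nu_n^2+g_{12}^nv_n^2-\lambda_n\big)u_n\le C_\eps\qquad\text{on }K_{\eps/2}.
\]
For $x\in K_\eps$ and small $r$, the function $y\mapsto u_n(y)-C_\eps|y-x|^2/4$ is thus superharmonic in $B_r(x)$. Therefore $u_n(x)\ge A_ru_n(x)-C_\eps r^2/8$, and \eqref{avg} gives $\liminf_n\inf_{K_\eps}(u_n-u)\ge0$. Outside $K_\eps$ we have $u_n-u\ge-\eps$. Since $\eps$ is arbitrary, the proof is complete.
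\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Part (i), the minimality of $(u,v)$ and the convergence of the multipliers are Lemma \ref{energy} and Proposition \ref{unif}. The two equations in (ii) are the restrictions of \eqref{eqw} to the open sets $\{u>0\}$ and $\{v>0\}$.
\end{proof}

\section{Structure of the segregated minimizers}\label{structure}

In this section $(u,v)$ is a nonnegative minimizer of $\E_{0,0,\infty}$ over $Y$, and $w=u-v$. By Lemma \ref{EL},
\begin{equation}\label{fucik}
Lw=\lambda w^+-\mu w^-=qw,\qquad\text{where}\quad q=\lambda1_{\{w>0\}}+\mu1_{\{w\le0\}},
\end{equation}
with $\lambda=Q(u)$ and $\mu=Q(v)$. Since $uv=0$, neither $u$ nor $v$ is a multiple of $G$, so $\lambda,\mu>2$. The competitor $(w_\nu^+,w_\nu^-)$ gives $\lambda+\mu\le Q(w_\nu)=8$. Thus
\begin{equation}\label{bounds}
\lambda+\mu\le8\qquad\text{and}\qquad2<\lambda,\mu<6 .
\end{equation}

\subsection*{One-dimensional symmetry}

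\begin{prop}\label{oneD}
In suitable orthonormal coordinates, $w/G$ is a nondecreasing function of $x_1$ alone.
\end{prop}

\begin{proof}
For $e\in\R^2$, let $b_e=e\cdot(\nabla+x)$ and
\[
\varphi_e=b_ew=G\,\partial_e(w/G)\in L^2 .
\]
We have $Lb_e=b_e(L-2)$ on distributions, and $b_e(\lambda w^+-\mu w^-)=q\,b_ew$ by (F1). So \eqref{fucik} gives
\[
L\varphi_e=(q-2)\varphi_e .
\]

We claim that $\varphi_e$ does not change sign. By (F2), $\varphi_e\in H^1_V$ and we may test this equation with $\varphi_e^\pm$. This gives $Q(\varphi_e^\pm)=\int(q-2)(\varphi_e^\pm)^2$. If both $\varphi_e^+$ and $\varphi_e^-$ were nonzero, some nonzero linear combination $\psi$ of them would be orthogonal to $G$. Since $\varphi_e^+\varphi_e^-=0$, \eqref{gap} and \eqref{bounds} would then give
\[
4\|\psi\|_2^2\le Q(\psi)=\int(q-2)\psi^2<4\|\psi\|_2^2 ,
\]
which is absurd.

The map $e\mapsto\int\varphi_eG$ is linear, so it vanishes at some unit vector, which we take as $e_2$. As $\varphi_{e_2}$ has one sign, $\varphi_{e_2}=0$. Choose the unit vector $e_1\perp e_2$ so that $\varphi_{e_1}\ge0$. Then $\partial_2(w/G)=0$ and $\partial_1(w/G)\ge0$.
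\end{proof}

\subsection*{The nodal line}

\begin{prop}\label{equal}
We have $\lambda=\mu$, and the nodal set of $w$ is the line $\{x_1=0\}$.
\end{prop}

\begin{proof}
By Proposition \ref{oneD}, $w(x)=W(x_1)e^{-x_2^2/2}$, where $W\in H^1(\R)$ and $e^{t^2/2}W(t)$ is nondecreasing and takes both signs. Equation \eqref{fucik} becomes
\[
-W''+t^2W=(\lambda-1)W^+-(\mu-1)W^- .
\]
So $W\in C^2$. The right-hand side is Lipschitz in $W$, so by uniqueness for the Cauchy problem $W$ and $W'$ never vanish together. Hence $W$ has exactly one zero $a$, and $W'(a)>0$.

Fold the line at $a$: for $y\ge0$, put $f(y)=W(a+y)$ and $h(y)=-W(a-y)$. Both functions are positive for $y>0$, and
\[
f''=\big((a+y)^2+1-\lambda\big)f,\qquad h''=\big((a-y)^2+1-\mu\big)h .
\]
Their Wronskian $Z=f'h-fh'$ is integrable on $(0,\infty)$, vanishes at $0$, and satisfies
\[
Z'=\ell\,fh,\qquad\text{where}\quad\ell(y)=4ay-\lambda+\mu .
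\]

The mass constraints give $\int_0^\infty f^2=\int_0^\infty h^2$, so $f/h=1$ at some $y_0>0$. Also $f/h\to1$ as $y\to0$, because $f(0)=h(0)=0$ and $f'(0)=h'(0)>0$. By Rolle's theorem, $(f/h)'=Z/h^2$ vanishes at some $y_1\in(0,y_0)$.

Since $Z(0)=Z(y_1)=0$, the derivative $Z'$ has a zero in $(0,y_1)$. It has another in $(y_1,\infty)$, because an integrable function vanishing at $y_1$ cannot be strictly monotone on $[y_1,\infty)$. The affine function $\ell$ thus has two zeros, so it vanishes identically. This means $a=0$ and $\lambda=\mu$.
\end{proof}

\section{The limit without self-interaction}\label{final}

\begin{proof}[\bf Proof of Theorem C]
Let $(u,v)$ be a minimizer. By (F3), so is $(|u|,|v|)$, and $Q(|u|)=Q(u)$, $Q(|v|)=Q(v)$. Apply Section \ref{structure} to $w=|u|-|v|$. By Proposition \ref{equal}, \eqref{fucik} and \eqref{bounds}, we have $Lw=\lambda w$ with $2<\lambda\le4$. By (F2), $\lambda=4$ and $w=c\,(x\cdot\nu)G$ for some $c>0$ and $\nu\in S^1$. The mass constraint gives $w=w_\nu$. Half-planes are connected, so (F3) shows that $u$ and $v$ have constant phases.
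\end{proof}

\begin{proof}[\bf Proof of Theorem B]
By Theorem A, a subsequence converges uniformly in $\R^2$ to a minimizer of $\E_{0,0,\infty}$ over $Y$. By Theorem C, this minimizer is $(e^{i\theta_+}w_\nu^+,e^{i\theta_-}w_\nu^-)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Otherwise there are ground states with $g_1^n,g_2^n\to0$ and $g_{12}^n\to\infty$, each having a radial component. By Theorem B, $w_\nu^+$ or $w_\nu^-$ would be radial for some $\nu$, which is false.
\end{proof}

\end{document}
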